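# Control of Photon Echo Efficiency and Noise Using Phase Locking and Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract:** A three-level backward photon echo memory is solved analytically for a general rephasing waveform, including its nonlinear propagation through a sample of optical depth $d$. The data are locked in a spin state before rephasing and unlocked only after the rephasing light has died out. We prove that a waveform containing $N$ solitons stores exactly $N$ temporal modes whose rephasing loss vanishes exponentially with $d$. Waveform errors that preserve $N$ change the shapes of these modes but not this limit. Noise from residual excited atoms also vanishes exponentially. For two imperfect π pulses that cross the sample, each with failure probability $p$, the loss in a thick sample falls from at least $p$ with conventional timing to about $2p^2$.

## 1. Introduction

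A quantum memory for long-distance communications needs a long storage time, high retrieval efficiency, and low noise. Ham [1] proposed locking the rephasing process of a two-pulse photon echo in an auxiliary spin state. This extends the storage time to the spin dephasing time and permits backward retrieval. That echo, however, is emitted by an inverted medium, which adds spontaneous emission noise [2]. The calculations in Ref. 1 also omit propagation, although high efficiency requires an optically thick sample.

Regarding noise, the main remedies are: 1. Reversible broadening or spectral tailoring [3,4]; 2. Double rephasing, as in the revival of silenced echo [5,6]; 3. The four-level noiseless photon echo (NLPE), in which two π pulses act between locking and unlocking [7]; 4. Off-resonant rephasing of a stored spin coherence [8]; and 5. Storage on a spin coherence prepared in advance [9]. Single-photon-level storage now reaches tens of seconds [10], and backward spin-wave retrieval has been observed [11].

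Regarding efficiency, ideal pulses give the backward value $(1-e^{-d})^2$ [3,5]. A π pulse, however, is stretched in an absorber, and its area error grows exponentially with depth [2,12]. This problem has been addressed by side illumination [5], by numerical studies of chirped pulses [13], and by area theorems [14,15]. To our knowledge, no resonantly rephased memory has been shown to approach unit efficiency and zero noise while the errors of its rephasing pulses stay fixed.

In this Article we show that the thick sample can itself remove those errors. We lock before rephasing, as in Refs. 7 and 8. We then send the rephasing light through the sample from the back, and delay unlocking until this light and all of its own echoes have died out. By the time the light reaches the atoms holding the data, it consists almost entirely of solitons, which rephase the atoms and return them to the ground state.

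Self-induced transparency [12], its inverse scattering solution [16–18], and the echo train generated by two strong pulses [15] are known. So is the role of rising exponentials in passive linear memories [19]. Solitons have also been studied as pulses to be stored [20]. Our contribution is their use as the rephasing control of a quantum memory, together with the resulting exact input-output relation and its efficiency and noise bounds.

## 2. Theory and Discussions

| Order | Pulse | Transition | Wave vector |
|---|---|---|---|
| 1 | Data D | 1–3 | $(k_x,0,k_z)$ |
| 2 | Locking B1 | 2–3 | $(0,k_y,k_z)$ |
| 3 | Rephasing waveform R, then a wait | 1–3 | $(-k_x,0,-k_z)$ |
| 4 | Unlocking B2 | 2–3 | $(0,k_y,-k_z)$ |
| 5 | Echo E | 1–3 | $(k_x,0,-k_z)$ |

Table 1. Pulse sequence for a slab normal to $z$. States 1, 2, and 3 are the populated ground state, the empty spin state, and the excited state.

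Table 1 shows the protocol. The echo is exactly phase matched, with $\mathbf k_E=\mathbf k_D-\mathbf k_{B1}+\mathbf k_{B2}$. The beams D, R, and E cross the same optical depth $d$. We measure the optical depth $\zeta$ from the back face, so R enters at $\zeta=0$, while D enters and E leaves at $\zeta=d$.

We use the plane-wave Maxwell–Bloch model with the following assumptions:

1. The inhomogeneous line is flat. R is treated to all orders, and the data and quantum fluctuations to first order.
2. B1 and B2 are short pulses with transfer probabilities $\tau_1$ and $\tau_2$.
3. Optical relaxation is neglected while light is in the sample. Spin dephasing is independent of the optical detuning and multiplies the spin coherence by a factor $\phi$. We write $\tau=\tau_1\tau_2|\phi|^2$.
4. Radiation by the sample on the 2–3 transition is neglected. This rests on phase mismatch, as in Refs. 5 and 7, and is examined at the end of this section.

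Let $q(t,\zeta)$ be half the Rabi frequency of R, and let $\psi=(c_1,c_3)$ describe an atom of detuning $\Delta$ that starts in $|1\rangle$. With $\sigma=c_1^*c_3$,

$$
i\partial_t\psi=H_\Delta\psi,\qquad H_\Delta=\Delta|3\rangle\langle3|-q|3\rangle\langle1|-q^*|1\rangle\langle3|,\qquad \partial_\zeta q=\frac{i}{2\pi}\int\sigma\,d\Delta. \tag{1}
$$

Integrals over $\Delta$ are taken symmetrically at infinity. As usual [17,18], we consider solutions with $q$ integrable in time. Define

$$
a_\zeta(\Delta)=c_1^*(t\to\infty),\qquad P_\zeta=1-|a_\zeta|^2,\qquad r=\frac{P_0}{1-P_0},\qquad \bar r=\max_\Delta r. \tag{2}
$$

Thus $P_\zeta$ is the excited population left by R. The functions $a_0$ and $r$ follow from the action of the incident waveform on a single atom.

Iteration of Eq. (1) shows that $a_\zeta-1=\int_0^\infty A(t)e^{i\Delta t}dt$, with $\int|A|\,dt\le\cosh(\int|q|\,dt)-1$. Hence $a_\zeta$ is analytic in the upper half-plane and tends to 1 at infinity.

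We require only that $a_0$ have no real zero, which is the generic case and makes $\bar r$ finite. Then $a_0$ has finitely many zeros $\lambda_1,\dots,\lambda_N$ in the upper half-plane. These are the solitons of R [16,17].

The data occupy $t<0$, with B1 at $t=0$. The echo occupies $t>0$, with time now counted from B2. We write $\tilde f(\omega)=\int f(t)e^{i\omega t}dt$ and define

$$
V=\operatorname{span}\{e^{-i\lambda_jt},\ t<0\}. \tag{3}
$$

A zero of order $m$ contributes $t^ke^{-i\lambda_jt}$ for $0\le k<m$, so $\dim V=N$.

Just after B2, we write the population of $|3\rangle$ as $sP_\zeta$, and the population difference between $|1\rangle$ and $|3\rangle$ as $1-\nu P_\zeta$. *Ideal unlocking* means $\tau_2=1$ and no population decay, so that $s=0$ and $\nu=1$. An imperfect B2, or decay during the wait, gives other constants with $0\le s\le1$ and $0\le\nu\le2$. In that case we assume that the wait outlasts the optical phase memory, so that only populations and spin coherence survive.

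Let $\eta$ be the efficiency and $n$ the number of noise photons in a temporal mode of the echo beam. We prove four results.

**Result 1.** With ideal unlocking, every normalized data mode $f\in V$ has

$$
\eta=\tau(1-e^{-d})^2\int\frac{|\tilde f(\omega)|^2}{1+r(\omega)e^{-d}}\frac{d\omega}{2\pi},\qquad n=0. \tag{4}
$$

**Result 2.** With any unlocking and fixed R, the efficiency as $d\to\infty$ is $\tau+O(de^{-d})$ on $V$ and $O(d^2e^{-2d})$ on its orthogonal complement. At every depth and in every output mode,

$$
n\le s\,\bar r\,(d+\bar r)\,e^{-d}. \tag{5}
$$

If R is a pure $N$-soliton pulse, meaning $r\equiv0$, then $n=0$ and $\eta=\tau(1-e^{-d})^2$ on $V$ at every depth.

**Result 3.** Let R consist of two pulses of finite duration and arbitrary shape, separated by $T$. Let $p_j(\omega)$ be the probability that pulse $j$ alone fails to excite an atom of detuning $\omega$. Consider data of any shape arriving a time $t_D$ before B1, in the limit of well-separated pulses, $t_D\to\infty$ and $T-t_D\to\infty$. With ideal unlocking, an echo appears $T-t_D$ after B2. Wherever $p_1+p_2<1$, its spectral efficiency satisfies

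$$
\eta(\omega)\ge\frac{\tau(1-e^{-d})^2(1-\varepsilon^2)^2}{1+e^{-d}\,\dfrac{p_1+p_2}{1-p_1-p_2}},\qquad \varepsilon^2=\frac{p_1p_2}{(1-p_1)(1-p_2)}, \tag{6}
$$

and tends to $\tau(1-\varepsilon^2)^2$ as $d\to\infty$.

**Result 4.** Suppose instead that B2 promptly follows the second pulse, which is the conventional timing [7]. Then, whichever face R enters,

$$
\eta(\omega)\le\tau(1-e^{-d})^2(1-p_1). \tag{7}
$$

We begin with the propagation of R. The law we need is known [17,18], and we derive it to fix conventions. Define

$$
\mathcal C[v](\omega)=\frac1{2\pi i}\int\frac{v(\Delta)\,d\Delta}{\Delta-\omega-i0}. \tag{8}
$$

On square-integrable spectra, $\mathcal C$ is the orthogonal projection onto $t>0$. Also $\mathcal C[1]=1/2$, and $\operatorname{Re}\mathcal C[v]=v/2$ for real $v$.

For $\operatorname{Im}\lambda<0$, put $M=(2\pi i)^{-1}\int\psi_\Delta\psi_\Delta^\dagger(\Delta-\lambda)^{-1}d\Delta$. Since $H_\Delta=H_\lambda+(\Delta-\lambda)|3\rangle\langle3|$, Eq. (1) gives

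$$
\partial_tM=-i[H_\lambda,M]-i\partial_\zeta H_\lambda .
$$

It follows that $\partial_\zeta\psi_\lambda-M\psi_\lambda$ obeys the same Schrödinger equation as $\psi_\lambda$. Its initial value is $|1\rangle/2$, so $\partial_\zeta\psi_\lambda=(M+\frac12)\psi_\lambda$.

As $t\to\infty$, the component $c_3$ of $\psi_\lambda$ vanishes because $\operatorname{Im}\lambda<0$. The complex conjugate of the equation for $c_1$ then reads

$$
\partial_\zeta a_\zeta=\mathcal C[P_\zeta]\,a_\zeta. \tag{9}
$$

The zeros $\lambda_j$ are therefore independent of depth. On the real axis, Eq. (9) gives $\partial_\zeta P_\zeta=-P_\zeta(1-P_\zeta)$, and hence

$$
P_\zeta=\frac{re^{-\zeta}}{1+re^{-\zeta}},\qquad \int_0^\zeta P_{\zeta'}\,d\zeta'=-\ln\!\left[e^{-\zeta}+(1-e^{-\zeta})|a_0|^2\right]. \tag{10}
$$

After the zeros are divided out, the logarithm of $a_\zeta$ is analytic and is fixed by its real part. Thus

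$$
a_\zeta=\beta\exp\{-\mathcal C[\ln(1+re^{-\zeta})]\},\qquad \beta(\omega)=\prod_{j=1}^N\frac{\omega-\lambda_j}{\omega-\lambda_j^*}. \tag{11}
$$

We next follow the data. A weak field $E$ and the coherence with the same wave vector obey

$$
\partial_t\sigma=-i\Delta\sigma+iwE,\qquad \partial_\ell E=\frac i{2\pi}\int\sigma\,d\Delta, \tag{12}
$$

where $\ell$ is the optical depth traveled and $w$ is the population difference.

During writing $w=1$, so the data decay by Beer's law and leave $\sigma=ie^{-(d-\zeta)/2}\tilde f(\Delta)$ at B1. That pulse creates the spin coherence $c_1^*c_2=i\sqrt{\tau_1}\,\sigma$. R leaves $c_2$ unchanged and multiplies $c_1^*$ by $a_\zeta$. Finally, B2 restores the optical coherence with a factor $i\sqrt{\tau_2}$. Up to a constant phase,

$$
\sigma(0^+)=-i\sqrt\tau\,e^{-(d-\zeta)/2}a_\zeta(\Delta)\tilde f(\Delta). \tag{13}
$$

Using a 3π unlocking pulse, as in Ref. 1, only reverses this sign.

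During reading $w=1-\nu P_\zeta$. Transforming Eq. (12) over $t>0$ gives

$$
\partial_\zeta\tilde E=-\left(\tfrac12-\nu\,\mathcal C[P_\zeta]\right)\tilde E+i\,\mathcal C[\sigma(0^+)]. \tag{14}
$$

The term $\mathcal C[P_\zeta]$ contains all the spectral gratings written by R. It is the same term that drives Eq. (9). Because E and R cross the slab in the same sense, the propagator from $\zeta$ to the exit is therefore

$$
U_\zeta=e^{-(d-\zeta)/2}(a_d/a_\zeta)^\nu,
$$

where the power is defined through the exponent in Eq. (11). This yields the exact input-output relation

$$
\boxed{\;\tilde E_{\rm out}=\sqrt\tau\int_0^d e^{-(d-\zeta)}\left(\frac{a_d}{a_\zeta}\right)^{\nu}\mathcal C[a_\zeta\tilde f]\,d\zeta\;} \tag{15}
$$

To prove the efficiency in Result 1, take $f\in V$. The only poles of $\tilde f$ are the $\lambda_j$, and the zeros of $a_\zeta$ cancel them. The product $a_\zeta\tilde f$ is then supported on $t>0$, so $\mathcal C$ leaves it unchanged. For $\nu=1$, the factor $a_\zeta$ cancels from Eq. (15):

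$$
\tilde E_{\rm out}=\sqrt\tau\,(1-e^{-d})\,a_d\,\tilde f. \tag{16}
$$

Every slice thus contributes as though it had been rephased by the fully filtered pulse that leaves the sample. Since $|a_d|^2=(1+re^{-d})^{-1}$, the efficiency in Eq. (4) follows. If $r\equiv0$, then $a_\zeta=\beta$ at all depths, and Eq. (16) holds for every $\nu$.

To prove the efficiency in Result 2, let $\|v\|_W$ be the integral of the modulus of the inverse Fourier transform of $v$. This norm is submultiplicative, bounds $\sup|v|$, and is not increased by $\mathcal C$. The Wiener–Lévy theorem states that $F(v)$ has finite norm if $v$ does, provided that $F$ is analytic on the closure of the range of $v$ and $F(0)=0$.

Because $\max P_0<1$, the norms of $r$ and of $\ln(1+re^{-\zeta})$ are finite, and the latter is continuous in $\zeta$. The power series of the logarithm shows that it is $O(e^{-\zeta})$. Equation (11) then gives $a_\zeta=\beta[1+O(e^{-\zeta})]$ uniformly in frequency. Substitution into Eq. (15) yields

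$$
\left\|\tilde E_{\rm out}-\sqrt\tau\,(1-e^{-d})\,\mathcal C[\beta\tilde f]\right\|\le c\,d\,e^{-d}\,\|\tilde f\|, \tag{17}
$$

where $c$ depends only on R.

For $f\in V$, we have $\mathcal C[\beta\tilde f]=\beta\tilde f$, which has the same norm as $\tilde f$. For $f$ orthogonal to $V$, the spectrum $\tilde f$ vanishes at every $\lambda_j^*$, with multiplicity. The product $\beta\tilde f$ is then supported on $t<0$, and $\mathcal C[\beta\tilde f]=0$. (This is the classical description of the Hankel operator of a finite Blaschke product [21].) Equation (17) now gives both efficiency statements.

To prove the noise statements, we read Eq. (14) as an operator equation, with $E$ normalized to photon flux and vacuum entering at $\zeta=0$. In the absence of data, the atoms just after B2 satisfy

$$
\langle\sigma^\dagger(\Delta,\zeta)\,\sigma(\Delta',\zeta')\rangle=2\pi\,sP_\zeta\,\delta(\Delta-\Delta')\,\delta(\zeta-\zeta').
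$$

The factor $2\pi$ is fixed by preservation of the field commutator in a ground-state medium. For a normalized output mode $g$, it follows that

$$
n=s\int_0^d d\zeta\int\frac{d\Delta}{2\pi}\,P_\zeta\,\bigl|\mathcal C[U_\zeta^*\tilde g]\bigr|^2\le s\int_0^d\sup P_\zeta\,\sup|U_\zeta|^2\,d\zeta. \tag{18}
$$

Since $\nu\le2$, we have $|U_\zeta|^2\le e^{-(d-\zeta)}(1+\bar re^{-\zeta})^2$. By Eq. (10), the last integrand is at most $\bar re^{-d}(1+\bar re^{-\zeta})$, and integration gives Eq. (5). When $s=0$ or $r\equiv0$, no atom is excited at readout and the memory is a pure-loss channel. This completes Results 1 and 2.

The integer $N$ is the winding number of $a_0(\Delta)$ about zero. It is unchanged by any continuous change of area, shape, or chirp that creates no real zero. For example, a real pulse of area $\theta$ has $a_0(0)=\cos(\theta/2)$, while $a_0(iy)$ is real and tends to 1 as $y\to\infty$. Every area between π and 3π therefore gives $N\ge1$.

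A hyperbolic secant pulse has $\bar r=\tan^2(\theta/2)$ [22]. At $\theta=1.5\pi$, it leaves half of the resonant atoms excited at its entrance face. Nevertheless, at $d=8$, Eq. (4) gives $\eta>0.998\,\tau$ for ideal unlocking, and Eq. (5) gives $n\le0.0031\,s$ for any unlocking. Pure soliton pulses exist for any prescribed distinct $\lambda_j$ [16]. The ideal backward efficiency is thus attained exactly, for any finite number of modes, by a control of finite energy.

Result 3 concerns data that are not matched to R. For two pulses,

$$
a_0=X-Yu,\qquad u=e^{i\Delta T},\qquad |X|^2=p_1p_2,\qquad |Y|^2=(1-p_1)(1-p_2), \tag{19}
$$

where $X$ and $Y$ do not depend on $T$. The two terms describe an atom that stays in $|1\rangle$ and one that spends the time $T$ in $|3\rangle$. We factor the positive quantity in Eq. (10) as

$$
e^{-\zeta}+(1-e^{-\zeta})|X-Yu|^2=\gamma_\zeta|1-\mu_\zeta u|^2,\qquad \mu_\zeta=\frac{(1-e^{-\zeta})X^*Y}{\gamma_\zeta}. \tag{20}
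$$

Matching the terms independent of $u$ gives a quadratic equation for $\gamma_\zeta$. We take the larger root, for which $\sup|\mu_\zeta|<1$.

The logarithm of Eq. (20) is $\ln\gamma_\zeta-\sum_{m\ge1}(\mu_\zeta^mu^m+{\rm c.c.})/m$. Its coefficients have finite $W$ norm by the Wiener–Lévy theorem, and $\|\mu_\zeta^m\|_W$ decays geometrically by the spectral radius formula. Multiplication by $u^m$ is a delay by $mT$. Hence, as $T\to\infty$, $\mathcal C$ keeps the positive powers of $u$ and removes the negative ones. Equations (9) and (10) give, uniformly in frequency,

$$
a_\zeta=\frac{X-Yu}{G_\zeta(1-\mu_\zeta u)}+o(1),\qquad G_\zeta=\exp\mathcal C[\ln\gamma_\zeta],\qquad |G_\zeta|^2=\gamma_\zeta. \tag{21}
$$

We insert this into Eq. (15) with $\nu=1$. The term of $a_\zeta\tilde f$ without $u$ lies near $t=-t_D$ and is removed by $\mathcal C$. Higher powers of $u$ give later echoes. The term linear in $u$ gives the desired echo $h\,u\tilde f$, with

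$$
h=-\sqrt\tau\,\frac{Y}{G_d}\int_0^de^{-(d-\zeta)}\left[1-\frac{(1-e^{-\zeta})|X|^2}{\gamma_\zeta}\right]d\zeta. \tag{22}
$$

Now suppose that $|Y|^2-|X|^2=1-p_1-p_2>0$. Let $\langle\cdot\rangle$ denote the average over the phase of $u$. We have $\langle\ln|1-\mu_\zeta u|^2\rangle=0$ and $\langle\ln|X-Yu|^2\rangle=\ln|Y|^2$. Equation (20) therefore implies

$$
\ln\frac{\gamma_\zeta}{|Y|^2}=\left\langle\ln\!\left[1+e^{-\zeta}\left(|X-Yu|^{-2}-1\right)\right]\right\rangle .
$$

The right side is nonnegative because $|X-Yu|\le1$. Jensen's inequality, with $\langle|X-Yu|^{-2}\rangle=(|Y|^2-|X|^2)^{-1}$, bounds it from above. Thus

$$
1\le\frac{\gamma_\zeta}{|Y|^2}\le1+e^{-\zeta}\frac{p_1+p_2}{1-p_1-p_2}. \tag{23}
$$

The bracket in Eq. (22) is therefore at least $1-\varepsilon^2$, and tends to that value as $\zeta\to\infty$. With $\eta=|h|^2$, this proves Result 3.

To prove Result 4, let $x$ be the optical depth from the data entrance. With prompt unlocking, only the two distorted pulses act on the atoms. The local amplitude is $X_x-Y_xu$, and $|Y_x|^2$ cannot exceed the excited population left by the first pulse.

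The first echo is reabsorbed by the nonoscillating part of the ground population, which is $|X_x|^2+|Y_x|^2\ge|Y_x|^2$. The oscillating part contributes only to later echoes. The Cauchy–Schwarz inequality gives

$$
\frac{\eta}{\tau}\le\left[\int_0^de^{-x/2}\,|Y_x|\,e^{-\frac12\int_0^x|Y_{x'}|^2dx'}dx\right]^2\le(1-e^{-d})\left(1-e^{-\int_0^d|Y_x|^2dx}\right). \tag{24}
$$

Equation (10), applied to the first pulse alone, gives $\int_0^d|Y_x|^2dx\le-\ln[e^{-d}+(1-e^{-d})p_1]$. This proves Eq. (7).

The same proof covers backward NLPE whenever its rephasing pulses cross at least the optical depth seen by the data. It does not cover side illumination or rephasing on a much weaker transition, which avoid pulse distortion by other means.

For $p_1=p_2=0.1$ and $d=8$, prompt unlocking gives $\eta<0.900\,\tau$, whereas the same pulses with delayed unlocking give $\eta>0.974\,\tau$. For $p_1=0.5$ and $p_2=0$, the corresponding values in a thick sample are at most $\tau/2$ and exactly $\tau$. Physically, the echoes of R [15] complete the rephasing that the incident pulses left unfinished.

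We finally discuss the conditions under which the model applies.

1. **Radiation on the 2–3 transition.** The data induce polarizations with wave vectors $\mathbf k_R-\mathbf k_D+\mathbf k_{B1}$ during R and $\mathbf k_E-\mathbf k_R+\mathbf k_{B2}$ during reading. Both are mismatched by about $2k_x^2/k_z$, which must greatly exceed the absorption coefficients and the inverse sample length. For $k=2\times10^7\ {\rm m^{-1}}$ and an angle of 0.1 rad, the mismatch is $4\times10^5\ {\rm m^{-1}}$. An imperfect B2 also polarizes the residual atoms, which must then be optically thin on the 2–3 transition. By Eq. (10), their optical depth is at most $\ln(1+\bar r)$ times the ratio of the 2–3 and 1–3 line strengths, for every $d$.

2. **Transit time.** A soliton is delayed by about $d/(2\operatorname{Im}\lambda_j)$ [12], which must be short compared with the optical dephasing time. For two pulses, Eq. (19) gives $\operatorname{Im}\lambda_j\approx T^{-1}\ln(1/\varepsilon)$. The delay is about $1.8\,T$ for $p_1=p_2=0.1$ and $d=8$, and is longer at the edges of the pulse spectrum.

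3. **Decay during R.** Equation (1) implies $i\partial_t(\psi^\dagger\partial_\Delta\psi)=|c_3|^2$. For pure solitons, an atom therefore spends a time $\partial_\Delta\arg\beta$ in $|3\rangle$, which equals the echo delay. To first order, decay into $|2\rangle$ is thus the same as for two ideal π pulses giving that delay. This noise source, also present in NLPE [7], is not included in Eq. (5).

4. **Finite beams and atom number.** The large-$d$ statements hold within the plane-wave, many-atom model. Diffraction and amplified spontaneous emission will limit the usable depth of a real sample.

## 3. Conclusion

A phase locked photon echo with delayed unlocking was solved analytically, including the propagation of its rephasing light. The number of modes retrieved from a thick sample equals the number of solitons in that light. For these modes, the rephasing loss and the noise from pulse errors vanish exponentially with optical depth, and pure soliton controls attain the ideal backward efficiency at every depth. For ordinary pulse pairs and unmatched data, the loss becomes quadratic in the pulse failure probability, below the linear loss that we proved unavoidable with conventional timing in the same geometry. The protocol needs three levels and no spectral tailoring, and it keeps the spin-limited storage time of phase locking.
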